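\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\Vl}{V_\ell}
\newcommand{\Tl}{T_\ell}
\newcommand{\Kbar}{\bar K}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\f}{\varphi}
\newcommand{\mpinf}{\mu_{p^\infty}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{center}
{\LARGE A short proof of the Kubo--Taguchi

\smallskip
generalization of Imai's theorem}
\end{center}
\begin{center}
Claude\\
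Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\begin{abstract}
\noindent
A short proof is given of the theorem of Kubo and Taguchi on the finiteness
of torsion over $K(K^{1/p^\infty})$, where $K$ is a complete discrete
valuation field of mixed characteristic $(0,p)$ with residue field
essentially of finite type. Tate's normalized trace replaces the theory of
locally algebraic representations, and one determinant handles all primes
$\ell\neq p$. Infinite residue fields are treated by an elementary argument
with Witt vectors.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a field $K$ of characteristic $0$, complete for a
discrete valuation, with residue field $k$ of characteristic $p$. For
finite $k$, Imai (\cite{Imai}) showed that an abelian variety over $K$ with
good reduction has only finitely many torsion points over $K(\mpinf)$.
Kubo and Taguchi (\cite{KT}) extended this to higher cohomology, to infinite
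residue fields, and to the field
$$
  M\ =\ K(K^{1/p^\infty})
$$
generated by the $p$-power roots of the elements of $K$. Following them,
call $k$ {\it essentially of finite type} if it has a transcendence basis
$(t_\alpha)$, finite or not, such that the separable degree of
$k/\F_p((t_\alpha)_\alpha)$ is finite. The purpose of this paper is to give
a short proof of their main theorem:

\begin{theorem}[\cite{KT}, Thm.\ 1.1]\label{thm:main}
Suppose that $k$ is essentially of finite type. Let $X$ be a proper smooth
$K$-scheme with potentially good reduction, let $i\geq1$ be odd, and let $T$
be a $G_K$-stable $\widehat\Z$-lattice in
$V=H^i_\et(X_{\Kbar},\widehat\Z)\otimes\Q$. Then $(V/T)^{G_L}$ is finite
whenever $K\subset L\subset M$.
\end{theorem}

Here $G_L$ is the absolute Galois group of $L$, and {\it good reduction}
means that there is a proper smooth model over the valuation ring. For
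finite $k$ there are related results of Coates, Sujatha and Wintenberger
(\cite{CSW}) on higher Galois cohomology, and of Ozeki (\cite{Ozeki}) on
Lubin--Tate extensions. For analogues over number fields, see \cite{RS},
\cite{MO} and \cite{LS}. We know of no treatment of Theorem \ref{thm:main}
in full generality other than that of \cite{KT}.

Only the case $L=M$ needs proof. Writing $V/T=\bigoplus_\ell\Vl/\Tl$, we
shall show:

\smallskip\noindent
(1) $(V_p/T_p)^{G_M}$ is finite;

\smallskip\noindent
(2) a single non-zero integer kills $(\Vl/\Tl)^{G_M}$ for all $\ell\neq p$.

\smallskip\noindent
The Galois theory involved is contained in the following statement, which
makes no mention of weights. In it, $\Vl$ is any continuous
finite-dimensional $\Ql$-representation of $G_K$, and $\Tl$ is a stable
lattice.

\begin{theorem}\label{thm:galois}
(i) Suppose that $k$ is perfect and $V_p$ is Hodge--Tate. If
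$(V_p/T_p)^{G_M}$ is infinite then, after a finite extension of $K$, the
representation $V_p$ contains $\Qp(-j)$ for some $j\in\Z$.

\smallskip\noindent
(ii) There is an integer $N\geq1$, depending only on $K$, with the following
property. If the semisimplification of $\Vl$ is unramified, then
$\det(1-g^N\mid\Vl)$ kills $(\Vl/\Tl)^{G_M}$ for every $g\in G_K$.
\end{theorem}

Section 2 contains three elementary lemmas. Part (i) is proved in Section 3,
Part (ii) in Section 4, and Theorem \ref{thm:main} in Section 5. As in
\cite{KT}, the geometric inputs are the Weil conjectures, the crystalline
comparison theorem and base change. The rest of the proof changes in three
places.

First, \cite{KT} and \cite{Ozeki} classify the relevant Hodge--Tate
characters by means of locally algebraic representations
(\cite{Serre}, Chap.\ III), Lubin--Tate groups and local class field theory.
We apply a normalized trace to one vector. Second, for $\ell\neq p$,
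\cite{KT} uses a uniform unipotence statement, once for $\Vl$ and once
modulo $\ell$, and follows closed points through an infinite extension of
$k$. We show that $g^N$ lies in $G_M$ up to inertia, and take a determinant.
Third, we spread out over a perfect ring. This removes the need for smooth
formal lifts of the base, and lets us specialize a Frobenius eigenvector by
linear algebra (Proposition \ref{prop:spec}).

Theorem 1.2 of \cite{KT} is an axiomatic variant of Theorem \ref{thm:main}.
Its assertions for $\ell\neq p$ are recovered in Section 6. Its assertions
at $p$ are false as stated in the arXiv version, to which all our references
are made. Section 6 gives counterexamples and a corrected statement.

Several ideas are borrowed. The relation (\ref{eq:key}), and its use to show
that certain characters have finite order, come from Lemma 2.2 of \cite{KT},
credited there to Yasuda (see also \cite{MO}, \S2). The method goes back to
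Grothendieck's monodromy theorem (\cite{ST}, Appendix). Our Lemma
\ref{lem:power} is the commutator argument of \cite{KT}, Lemma 2.3, with the
conjugating element chosen in the inertia group. The use of normalized
traces is the simplest case of the method of Tate and Sen (\cite{Tate},
\cite{Sen}). Statements like Proposition \ref{prop:spec} belong to the
theory of slopes (\cite{Katz}); our proof uses instead the classical passage
from a linear difference system to a scalar equation.

\medskip\noindent
{\it Convention.}
If $K'/K$ is an extension of complete discrete valuation fields and $M'$ is
the analogue of $M$ for $K'$, then restriction maps $G_{M'}$ into $G_M$, so
that $(V/T)^{G_M}\subset(V/T)^{G_{M'}}$. We may therefore replace $K$ by
$K'$ in proving finiteness, as long as the hypotheses are preserved. We do
this with finite extensions, and with an extension whose residue field is
the perfect closure of $k$ (it exists by \cite{Mat}, Thm.\ 29.1). Both keep
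the residue field essentially of finite type.

\section{Preliminaries}

The first lemma is well known (cf.\ \cite{Imai}; \cite{KT}, Lem.\ 2.1).

\begin{lemma}\label{lem:lattice}
Let a group $\Delta$ act linearly on a finite-dimensional $\Qp$-vector space
$V$, preserving a lattice $T$. If $V^\Delta=0$, then $(V/T)^\Delta$ is
finite.
\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_r\in\Delta$ such that the linear map
$v\mapsto(g_1v-v,\dots,g_rv-v)$ is injective. The inverse image $T'$ of
$T^r$ is then a lattice in $V$, and $(V/T)^\Delta\subset T'/T$.
\end{proof}

Put $K_n=K(\mu_{p^n})$, $K_\infty=K(\mpinf)$ and $H=\Gal(M/K_\infty)$. Let
$I_K\subset G_K$ be the inertia group and $\chi:G_K\to\Z_p^\times$ the
cyclotomic character. The valuation is discrete on the maximal unramified
extension of $K$ but not on $K_\infty$. Hence the closed subgroup
$\chi(I_K)$ of $\Z_p^\times$ is infinite, and so it is open. We fix
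$\sigma\in I_K$ such that $a=\chi(\sigma)$ is an integer $>1$.

Let $y$ be a $p$-power root of an element of $K^\times$. An element
$\tau\in H$ multiplies $y$ by some $\zeta\in\mpinf$. It multiplies
$\sigma^{-1}y$ by the same $\zeta$, because $\sigma^{-1}y/y\in\mpinf$. Thus
$H$ is abelian and $\sigma\tau\sigma^{-1}y=\zeta^ay$, that is,
\begin{equation}\label{eq:key}
  \sigma\tau\sigma^{-1}\ =\ \tau^a\qquad\text{in }\Gal(M/K),
  \quad\text{for all }\tau\in H.
\end{equation}

\begin{lemma}\label{lem:power}
There is an integer $N\geq1$ such that $g^N\in I_KG_M$ for all $g\in G_K$.
\end{lemma}

\begin{proof}
Let $b$ be the index of $\chi(I_K)$ in $\Z_p^\times$. Since
$\chi(g^b)\in\chi(I_K)$, the image of $g^b$ in the group $G_K/I_KG_M$ is the
image of some $\tau\in H$. In that group $\sigma=1$, so (\ref{eq:key}) gives
$\tau^{a-1}=1$. Take $N=(a-1)b$.
\end{proof}

When $k$ is perfect, a {\it model} of $k$ will mean a perfect, integrally
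closed subring $R$ with fraction field $k$. To {\it shrink} $R$ is to
replace it by the model $R[1/f]$ for some non-zero $f\in R$.

\begin{lemma}\label{lem:points}
If $k$ is perfect and essentially of finite type, it has a model $R$ such
that, for every non-zero $f\in R$, some quotient of $R[1/f]$ is a finite
field.
\end{lemma}

\begin{proof}
Let $P$ be the polynomial ring over $\F_p$ in the $t_\alpha$, let $e$ be the
separable degree of $k$ over its fraction field, and let $R$ be the integral
closure of $P$ in $k$. This is a model. A non-zero $f\in R$ divides a
non-zero $h\in P$. As $h$ involves only finitely many variables, there is a
maximal ideal $\mathfrak m$ of $P$ with $h\notin\mathfrak m$ and
$P/\mathfrak m$ finite. Let $\mathfrak M$ be a maximal ideal of $R$ above
$\mathfrak m$; then $f\notin\mathfrak M$. For each $y\in R$, some $y^{p^r}$
is a root of a monic polynomial of degree $\leq e$ over $P$, because $P$ is
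integrally closed. So every element of $R/\mathfrak M$ has degree $\leq e$
over $P/\mathfrak m$, and $R/\mathfrak M$ is finite.
\end{proof}

\section{$p$-adic representations}

In this section $k$ is perfect. Let $C$ and $\widehat K_\infty$ be the
completions of $\Kbar$ and $K_\infty$. We use two facts due to Tate
(\cite{Tate}, \S\S3.1--3.2):

\smallskip\noindent
-- the fixed field of $G_{K_\infty}$ in $C$ is $\widehat K_\infty$;

\smallskip\noindent
-- for large $n$, the normalized traces
$[K_m:K_n]^{-1}\mathrm{Tr}_{K_m/K_n}$ $(m\geq n)$ extend by continuity to a
$K_n$-linear, $G_K$-equivariant map $t_n:\widehat K_\infty\to K_n$, and
$t_n(z)\to z$ as $n\to\infty$ for every $z\in\widehat K_\infty$.

\begin{proof}[Proof of Theorem \ref{thm:galois} (i)]
By Lemma \ref{lem:lattice}, $V_p^{G_M}\neq0$. The characters $\eta$ of the
abelian group $H$ which have an eigenvector in
$V_p^{G_M}\otimes\overline\Q_p$ form a finite non-empty set. If $v$ is an
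eigenvector for $\eta$, then $\sigma^{-1}v$ is one for $\eta^a$, by
(\ref{eq:key}). Hence each such $\eta$ has finite order and, being
continuous, has open kernel. So $V_p$ has a non-zero vector fixed over a
finite extension of $K_\infty$. After a finite extension of $K$ we thus have
$$
  U\ :=\ V_p^{G_{K_\infty}}\ \neq\ 0.
$$

As a subrepresentation of $V_p$, the space $U$ is Hodge--Tate. So for some
$j\in\Z$ there is a non-zero $G_K$-invariant $u\in C\otimes_{\Qp}U(j)$. Since
$G_{K_\infty}$ acts trivially on $U(j)$, we have
$u\in\widehat K_\infty\otimes U(j)$. For large $n$, the vector
$(t_n\otimes1)(u)$ is non-zero, and it lies in
$$
  (K_n\otimes U(j))^{G_K}\ \subset\ K_n\otimes U(j)^{G_{K_n}}.
$$
Hence $U(j)^{G_{K_n}}\neq0$, which means that $V_p$ contains $\Qp(-j)$ over
$K_n$.
\end{proof}

We now prepare the passage from $k$ to a finite field; this step is not
needed if $k$ is already finite. For a perfect ring $R$ of characteristic
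$p$, let $W(R)$ be its ring of Witt vectors, put $B(R)=W(R)[1/p]$, and let
$F$ be the Frobenius of these rings. A {\it $\f$-module} over $B(R)$ is a
free module $D$ of finite rank with an $F$-semilinear endomorphism $\f$. For
a perfect $R$-algebra $R'$ we put $D_{R'}=D\otimes_{B(R)}B(R')$.

\begin{proposition}\label{prop:spec}
Let $R$ be a model of $k$, let $D$ be a $\f$-module over $B(R)$, and let
$j\in\Z$. Suppose that $\f x=p^jx$ has a non-zero solution in $D_k$. Then,
after shrinking $R$, it has a non-zero solution in $D_\kappa$ for every
homomorphism from $R$ to a perfect field $\kappa$.
\end{proposition}

\begin{proof}
In a basis of $D$ the equation reads $x=A\,F(x)$, where $A$ is an
$n\times n$ matrix over $B(R)$. Multiplying by a power of $p$, we may take
the solution $x$ in $W(k)^n$ and non-zero modulo $p$. It suffices to show
that $x\in W(R)^n$ after shrinking $R$. Indeed, we can then invert a
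non-zero coordinate of $x\bmod p$, and the image of $x$ in each
$W(\kappa)^n$ will be a non-zero solution.

Let $y$ be a coordinate of $x$. Since $F^r(x)=F^r(A)\,F^{r+1}(x)$, the $n+1$
elements $y,F(y),\dots,F^n(y)$ are $B(R)$-linear combinations of the $n$
coordinates of $F^n(x)$. They are therefore linearly dependent over the
domain $B(R)$. Scaling a relation by a power of $p$, we obtain
$$
  \Phi(y)=0,\qquad \Phi=c_0+c_1F+\dots+c_nF^n,
$$
with $c_r\in W(R)$ not all divisible by $p$. Modulo $p$, the operator $\Phi$
is given by the non-constant polynomial $\sum_r\bar c_rZ^{p^r}\in R[Z]$.
Shrink $R$ so that the leading coefficient of this polynomial is a unit.

Now let $z\in W(k)$ be any element with $\Phi(z)\in W(R)$. Its reduction
$\bar z\in k$ is integral over $R$, so $\bar z\in R$. Write
$z=[\bar z]+pz'$, where $[\ ]$ is the Teichm\"uller lift. Then
$$
  p\,\Phi(z')\ =\ \Phi(z)-\Phi([\bar z])\ \in\ W(R)\cap pW(k)\ =\ pW(R),
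$$
so $z'$ satisfies the same hypothesis as $z$. By induction all the
Teichm\"uller digits of $z$ lie in $R$, that is, $z\in W(R)$. In particular
$y\in W(R)$. Doing this for each of the $n$ coordinates completes the proof.
\end{proof}

\section{$\ell$-adic representations}

Here the residue field $k$ is arbitrary.

\begin{proof}[Proof of Theorem \ref{thm:galois} (ii)]
Take $N$ as in Lemma \ref{lem:power}, and write $g^N=uh$ with $u\in I_K$ and
$h\in G_M$. As $u$ acts trivially on the semisimplification of $\Vl$, we
have
$$
  \det(1-g^N\mid\Vl)\ =\ \det(1-h\mid\Vl).
$$
By Cramer's rule this scalar is a multiple of $1-h$ in
$\mathrm{End}(\Tl)$, and $1-h$ kills $(\Vl/\Tl)^{G_M}$.
\end{proof}

\section{Cohomologies}

Suppose that $k$ is perfect and that $X$ has a proper smooth model over the
valuation ring of $K$, with special fiber $Y$. Put
$\Vl=H^i_\et(X_{\Kbar},\Ql)$. We use the following standard results.

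\smallskip\noindent
(A) {\it Smooth and proper base change} (\cite{SGA4}, Exp.\ XII, XVI). If
$\pi$ is a proper smooth morphism and $\ell$ is invertible on the base, then
$R^i\pi_*\Ql$ is lisse and its stalks are the cohomology groups of the
geometric fibers. In particular, for $\ell\neq p$, the representation $\Vl$
is unramified and isomorphic to $H^i_\et(Y_{\bar k},\Ql)$.

\smallskip\noindent
(B) {\it Crystalline base change} (\cite{BO}, \S7; \cite{Stacks}). If $\Y$
is proper and smooth over a perfect ring $R$, then
$\mathrm{R}\Gamma_\crys(\Y/W(R))$ is represented by a bounded complex
$E^\bullet$ of finite projective $W(R)$-modules. For every perfect
$R$-algebra $R'$, the natural map
$E^\bullet\otimes_{W(R)}W(R')\to\mathrm{R}\Gamma_\crys(\Y_{R'}/W(R'))$ is a
quasi-isomorphism, compatible with Frobenius.

\smallskip\noindent
(C) {\it Crystalline comparison} (\cite{Faltings}, \cite{Tsuji}). The
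representation $V_p$ is crystalline, hence Hodge--Tate, and
$D_\crys(V_p)\simeq H^i_\crys(Y/W(k))[1/p]$ as $\f$-modules.

\smallskip\noindent
(D) {\it Purity.} Let $Z$ be proper and smooth over $\F_q$, where $q=p^d$.
The characteristic polynomial of the geometric Frobenius on
$H^i_\et(Z_{\overline\F_q},\Ql)$ has integer coefficients, is independent of
$\ell\neq p$, and has complex roots of absolute value $q^{i/2}$
(\cite{Deligne}, Cor.\ 3.3.9). The eigenvalues of $\f^d$ on
$H^i_\crys(Z/W(\F_q))[1/p]$ are algebraic numbers with the same complex
absolute value (\cite{KM}, Thm.\ 1, for projective $Z$; \cite{CLS} in
general).

\begin{proposition}\label{prop:coh}
Suppose moreover that $k$ is essentially of finite type.

\smallskip\noindent
(i) If $V_p$ contains $\Qp(-j)$, then $i=2j$.

\smallskip\noindent
(ii) There are an element $g\in G_K$ and a power $q>1$ of $p$ such that the
characteristic polynomial of $g$ on $\Vl$ has integer coefficients, is
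independent of $\ell\neq p$, and has complex roots of absolute value
$q^{i/2}$.
\end{proposition}

\begin{proof}
Take a model $R$ as in Lemma \ref{lem:points}. After shrinking $R$, the
scheme $Y$ extends to a proper smooth $R$-scheme $\Y$.

(i) Let $E^\bullet$ be as in (B). Over the fraction field of the domain
$W(R)$, it is homotopy equivalent to a complex of finite free modules with
zero differentials. This equivalence involves finitely many denominators, so
it holds over $W(R)[1/w]$ for some $w\neq0$. Write $w=p^mw'$, where $w'$ has
non-zero reduction $f\in R$. Then $w'$ is a unit in $W(R[1/f])$, so $w$ is a
unit in $B(R[1/f])$. Hence, after shrinking $R$, the module
$D=H^i_\crys(\Y/W(R))[1/p]$ is a $\f$-module over $B(R)$, and
$$
  D_{R'}\ \simeq\ H^i_\crys(\Y_{R'}/W(R'))[1/p]
$$
for every perfect $R$-algebra $R'$.

By (C), $D_k$ contains $D_\crys(\Qp(-j))$, which is spanned by a solution of
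$\f x=p^jx$. By Proposition \ref{prop:spec} and Lemma \ref{lem:points}, this
equation has a non-zero solution in $D_{\F_q}$ for some homomorphism
$R\to\F_q$, say with $q=p^d$. Then $q^j$ is an eigenvalue of $\f^d$, and (D)
gives $i=2j$.

(ii) Choose a point of $\Spec R$ with finite residue field $\F_q$. Since $R$
is an integrally closed domain, the map $G_K\to G_k\to\pi_1(\Spec R)$ is
surjective. Let $g$ be a lift of a geometric Frobenius element at the chosen
point. By (A), it acts on $\Vl$ as the geometric Frobenius acts on the
cohomology of the fiber of $\Y$ at that point. Now apply (D).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the Convention we may assume that $k$ is perfect and that $X$ has good
reduction. These conditions persist under finite extensions of $K$.

If $(V_p/T_p)^{G_M}$ were infinite, then by (C) and Theorem
\ref{thm:galois} (i), $V_p$ would contain some $\Qp(-j)$ after a finite
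extension of $K$. As $i$ is odd, this contradicts Proposition
\ref{prop:coh} (i).

Take $g$ as in Proposition \ref{prop:coh} (ii). Then $c=\det(1-g^N\mid\Vl)$
is an integer independent of $\ell\neq p$, and $c\neq0$ because $i\neq0$. By
Theorem \ref{thm:galois} (ii), the prime-to-$p$ part of $(V/T)^{G_M}$ lies
in the $c$-torsion subgroup of $V/T$, which is finite.
\end{proof}

\section{Applications}

In this section we deduce the other finiteness statements of \cite{KT}. The
applications to Iwasawa theory in \S6 of that paper use, besides Theorem
\ref{thm:main}, the fact that $M$ has finite residue field when $k$ is
finite. This follows from Lemma \ref{lem:power}, since the Galois group
$G_K/I_KG_M$ of the residue extension is then procyclic and killed by $N$.

\begin{corollary}
Theorem \ref{thm:main} also holds for every Tate twist $(V/T)(r)$. In
particular, if $k$ is essentially of finite type and $A$ is an abelian
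variety over $K$ with potentially good reduction, then $A(M)$ has finite
torsion subgroup.
\end{corollary}

\begin{proof}
The twist does not affect the $p$-part, because $\mpinf\subset M$. For
$\ell\neq p$, the element $g$ constructed above acts on $\Ql(r)$ by
$q^{-r}$. So $\det(1-g^N\mid\Vl(r))$ is an element of $\Z[1/p]$ independent
of $\ell$, and it is non-zero because $i\neq2r$. We conclude as before. For
the last assertion, take for $X$ the dual of $A$, and $i=r=1$.
\end{proof}

We turn to the axiomatic statements. As in \cite{KT}, a {\it $q$-Weil number
of weight $w$} is an algebraic number $\alpha$ whose complex absolute values
all equal $q^{w/2}$ and such that $\alpha$ or $\alpha^{-1}$ is integral. The
next result contains Parts (ii) and (iii-1) of \cite{KT}, Theorem 1.2: take
for $\gamma$ a Frobenius element at the point provided by Definitions 4.1
and 4.2 there.

\begin{theorem}
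Suppose that $k$ is essentially of finite type. Let $(\Vl)$ be a family of
$n$-dimensional representations of $G_K$ with stable lattices $\Tl$, indexed
by a set of primes $\ell\neq p$. Suppose that, after a finite extension of
$K$, there are a finitely generated subfield $k_0\subset k$, an element
$\gamma\in G_{k_0}$, a power $q>1$ of $p$ and non-zero numbers
$w_1,\dots,w_n$ such that, for each $\ell$:

\smallskip\noindent
(a) the semisimplification of $\Vl$ is the pull-back of a representation
$\rho_\ell$ of $G_{k_0}$ along $G_K\to G_k\to G_{k_0}$;

\smallskip\noindent
(b) the characteristic polynomial of $\rho_\ell(\gamma)$ has rational
coefficients, and its roots are $q$-Weil numbers of weights $w_1,\dots,w_n$.

\smallskip\noindent
Then $(\Vl/\Tl)^{G_M}$ is finite for all $\ell$, and zero for almost all
$\ell$.
\end{theorem}

\begin{proof}
Let $\theta$ generate the maximal separable subextension of $k$ over the
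field of the $t_\alpha$. Choose finitely many $t_\alpha$ over which
$k_0(\theta)$ is algebraic, and adjoin them to $k_0(\theta)$ to get a
finitely generated field $k_1$. Then $k$ is purely inseparable over a purely
transcendental extension of $k_1$. So $G_k\to G_{k_1}$ is surjective, and
the image of $G_K$ in $G_{k_0}$ is open. Hence some $\gamma^m$ with $m\geq1$
lifts to an element $g\in G_K$.

By (b), the numbers $c_\ell=\det(1-g^N\mid\Vl)$ are rational and non-zero.
They take only finitely many values, since there are finitely many $q$-Weil
numbers of given weight and degree $\leq n$. So $c_\ell$ is an $\ell$-adic
unit for almost all $\ell$. Now apply Theorem \ref{thm:galois} (ii).
\end{proof}

At $p$ we ask for odd weights at a dense set of points.

\begin{theorem}\label{thm:dense}
Suppose that $k$ is perfect and that $V_p$ is semistable, with
$D_{\mathrm{st}}(V_p)\simeq D_k$ for a model $R$ of $k$ and a $\f$-module
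$D$ over $B(R)$. Suppose that $\Spec R$ has a dense set of points, with
finite residue fields $\F_{p^d}$, at which the eigenvalues of $\f^d$ are
$p^d$-Weil numbers of odd weights. Then $(V_p/T_p)^{G_M}$ is finite.
\end{theorem}

\begin{proof}
Otherwise Theorem \ref{thm:galois} (i) gives a finite extension $k'/k$, an
integer $j$, and a non-zero solution of $\f x=p^jx$ in $D_{k'}$. The
integral closure $R'$ of $R$ in $k'$ is a model of $k'$. As in the proof of
Lemma \ref{lem:points}, the points of $\Spec R'$ above the given ones are
dense and have finite residue fields. The weights at these points are still
odd, whereas Proposition \ref{prop:spec} yields an eigenvalue of weight $2j$
at one of them.
\end{proof}

\begin{remark}
Theorem \ref{thm:dense} replaces the assertions at $p$ in \cite{KT}, Theorem
1.2 (i) and (iii-2). Those assume only ``odd weights somewhere''
(\cite{KT}, Def.\ 3.3), which is not enough. Let $E/\Qp$ be an elliptic
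curve with good ordinary reduction $\bar E$, and let $K'$ be the completion
of the maximal unramified extension of $\Qp$. The representation
$H^1_\et(E_{\overline\Q_p},\Qp)$ of $G_{K'}$ has weight $1$ in the sense of
that definition. But it contains the trivial representation
$H^1_\et(\bar E_{\overline\F_p},\Qp)$. This contradicts Part (i), in which
$k$ is arbitrary.

Restricting $k$ does not suffice either, because the definition allows the
weights to be tested after an extension such as $K'/\Qp$. Over $K'$, the
$\f$-modules of $\Qp\oplus\Qp(-1)$ and of $H^1_\et(E_{\overline\Q_p},\Qp)$
are isomorphic, both having slopes $0$ and $1$. So the representation
$\Qp\oplus\Qp(-1)$ of $G_{\Qp}$ has odd weights somewhere, and it
contradicts both (i) and (iii-2). Neither example falls under Theorem
\ref{thm:main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{SGA4}
M.~Artin, A.~Grothendieck and J.-L.~Verdier,
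{\it Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4)},
Tome 3, Lecture Notes in Math.\ 305, Springer, 1973.

\bibitem{BO}
P.~Berthelot and A.~Ogus,
{\it Notes on crystalline cohomology}, Princeton Univ.\ Press, 1978.

\bibitem{CLS}
B.~Chiarellotto and B.~Le~Stum,
{\it Sur la puret\'e de la cohomologie cristalline},
C.~R.\ Acad.\ Sci.\ Paris S\'er.~I {\bf 326} (1998), 961--963.

\bibitem{CSW}
J.~Coates, R.~Sujatha and J.-P.~Wintenberger,
{\it On the Euler--Poincar\'e characteristics of finite dimensional $p$-adic
Galois representations}, Publ.\ Math.\ IH\'ES {\bf 93} (2001), 107--143.

\bibitem{Deligne}
P.~Deligne, {\it La conjecture de Weil.\ II},
Publ.\ Math.\ IH\'ES {\bf 52} (1980), 137--252.

\bibitem{Faltings}
G.~Faltings, {\it Crystalline cohomology and $p$-adic Galois
representations}, in: Algebraic analysis, geometry, and number theory,
Johns Hopkins Univ.\ Press, 1989, 25--80.

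\bibitem{Imai}
H.~Imai, {\it A remark on the rational points of abelian varieties with
values in cyclotomic $\Z_p$-extensions},
Proc.\ Japan Acad.\ {\bf 51} (1975), 12--16.

\bibitem{Katz}
N.~M.~Katz, {\it Slope filtration of $F$-crystals},
Ast\'erisque {\bf 63} (1979), 113--163.

\bibitem{KM}
N.~M.~Katz and W.~Messing,
{\it Some consequences of the Riemann hypothesis for varieties over finite
fields}, Invent.\ Math.\ {\bf 23} (1974), 73--77.

\bibitem{KT}
Y.~Kubo and Y.~Taguchi,
{\it A generalization of a theorem of Imai and its applications to Iwasawa
theory}, Math.\ Z.\ {\bf 275} (2013), 1181--1195; arXiv:1304.4332.

\bibitem{LS}
D.~Lombardo and T.~Szamuely,
{\it Cohomology of varieties over the maximal Kummer extension of a number
field}, arXiv:2512.18759.

\bibitem{Mat}
H.~Matsumura, {\it Commutative ring theory}, Cambridge Univ.\ Press, 1986.

\bibitem{MO}
T.~Murotani and Y.~Ozeki,
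{\it Some Kummer extensions over maximal cyclotomic fields, a finiteness
theorem of Ribet and TKND-AVKF fields}, arXiv:2501.11277.

\bibitem{Ozeki}
Y.~Ozeki, {\it Torsion of abelian varieties and Lubin--Tate extensions},
J.\ Number Theory {\bf 207} (2020), 282--293; arXiv:1806.07515.

\bibitem{RS}
D.~R\"ossler and T.~Szamuely,
{\it Cohomology and torsion cycles over the maximal cyclotomic extension},
J.\ Reine Angew.\ Math.\ {\bf 752} (2019), 211--227; arXiv:1506.01270.

\bibitem{Sen}
S.~Sen, {\it Continuous cohomology and $p$-adic Galois representations},
Invent.\ Math.\ {\bf 62} (1980), 89--116.

\bibitem{Serre}
J.-P.~Serre, {\it Abelian $\ell$-adic representations and elliptic curves},
Benjamin, 1968.

\bibitem{ST}
J.-P.~Serre and J.~Tate, {\it Good reduction of abelian varieties},
Ann.\ of Math.\ {\bf 88} (1968), 492--517.

\bibitem{Stacks}
The Stacks Project Authors, {\it The Stacks Project}, Chapter ``Crystalline
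Cohomology'', Section ``Some further results''.

\bibitem{Tate}
J.~Tate, {\it $p$-divisible groups}, in: Proceedings of a Conference on
Local Fields, Springer, 1967, 158--183.

\bibitem{Tsuji}
T.~Tsuji, {\it $p$-adic \'etale cohomology and crystalline cohomology in the
semi-stable reduction case}, Invent.\ Math.\ {\bf 137} (1999), 233--411.

\end{thebibliography}

\end{document}
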